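\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\hy}{\hat y}
\newcommand{\finf}{f_{\inf}}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\alph*),topsep=2pt,itemsep=0pt}

\title{Inequality Constrained Stochastic Optimization without Constraint Qualifications: Almost Sure Convergence at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of a stochastic objective under deterministic nonlinear equality and inequality constraints. Na, Anitescu and Kolar proved that a stochastic sequential quadratic programming (StoSQP) method drives the KKT residual to zero almost surely, assuming linear independence of the active constraint gradients, bounded multipliers and bounded noise. We design a StoSQP method that needs none of these assumptions and converges at the optimal rate. Suppose that a feasible point is known, or that a deterministic feasibility phase approaches feasibility, and that the gradient noise has a finite $p$-th moment, $1<p\le2$. Then, almost surely, the residual of the latest outer iterate is $O(S^{-(p-1)/(3p-2)})$ after $S$ samples, and $O(S^{-(p-1)/(2p-1)})$ if the noise is also Lipschitz in $p$-th mean. For $p=2$ the sample complexities are $O(\eps^{-4})$ and $O(\eps^{-3})$, which match the lower bounds for unconstrained problems. Beyond the feasibility phase, the method evaluates the constraints $O(\eps^{-3})$ times, and we show that no randomized algorithm can do better. Under a local error bound this count falls to $O(\eps^{-2})$, with no change to the method.
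\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the problem
\begin{equation}\label{prob}
\min_{x\in\R^d}\ f(x)=\E[F(x;\xi)]\qquad\text{s.t.}\quad c(x)=0,\quad g(x)\le0 .
\end{equation}
The constraints $c:\R^d\to\R^m$ and $g:\R^d\to\R^r$ can be evaluated exactly, along with their Jacobians. The objective is seen only through stochastic gradients $\nabla F(x;\xi)$ at independent draws of $\xi$. Constrained maximum likelihood estimation and constrained network training are typical instances. Write $h=(c,g)$, and let $A(x)$ be the Jacobian of $h$. We measure the quality of a primal-dual pair $(x,y)$, where $y=(\mu,\lambda)$, by the KKT residual
\begin{equation}\label{res}
R(x,y)=\big\|\big(\nabla f(x)+A(x)^Ty,\ c(x),\ \max\{g(x),-\lambda\}\big)\big\| .
\end{equation}

Na, Anitescu and Kolar designed an active-set StoSQP scheme whose residuals tend to zero almost surely \cite[Theorem 5]{NAK}. Their theorem assumes bounded primal and dual iterates, three derivatives, bounded realizations and uniformly nonsingular SQP systems. It also assumes the linear independence constraint qualification (LICQ) at every feasible point, and a condition that excludes infeasible stationary points. It gives no rate. The authors leave open the complexity of the method, the relaxation of LICQ, and the use of inexact subproblem solutions.

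Later work has advanced in separate directions. Almost sure convergence is known under extended Mangasarian--Fromovitz conditions \cite{QK,GNMN}, in \cite{GNMN} with one sample per step. Curtis, Qu and Robinson \cite{CQR} proved an $O(\eps^{-2})$ iteration bound with high probability, under a uniform LICQ and bounded gradient estimates. Sample complexities of order $\eps^{-4}$, or $\eps^{-3}$ under mean-square smoothness, are known under a constraint qualification or an error bound, in some cases up to logarithmic factors \cite{LMX,SWW,CSWX,SW25}. Each of these results restricts the degeneracy of the constraints. Such restrictions can fail for complementarity constraints and for redundant nonlinear constraints, and they are hard to verify in advance.

We show that the restriction can be removed at no cost in the order of the sample complexity. There are two difficulties.
\begin{enumerate}
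\item Without a constraint qualification, the multipliers may have to diverge as $R\to0$. No fixed penalty parameter is then exact, and an analysis cannot wait for the parameter to stabilize.
\item A growing penalty parameter forces short steps. A method that draws a new batch at every step pays for this ill-conditioning in samples, although the ill-conditioning comes from the deterministic part of the problem.
\end{enumerate}
For (a), we prescribe the penalty parameter and damp each step by the norm of the multiplier that the subproblem returns. The error due to constraint curvature is then of the same order however large the multiplier is. For (b), we renew the gradient estimate only when the stepsizes taken since the last renewal add up to one. The number of samples then does not depend on the number of steps.

Assuming only smoothness, boundedness conditions and a $p$-th moment of the noise, we obtain the following results. They apply whenever the deterministic feasibility phase approaches feasibility, which is trivially the case if the initial point is feasible.
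\begin{enumerate}
\item The residuals of the outer iterates satisfy $\lim_{t\to\infty}R_t=0$ almost surely. More precisely, $R_t=O(S_t^{-1/q})$ almost surely, where $S_t$ is the total number of samples and $q=(3p-2)/(p-1)$. If the noise is Lipschitz in $p$-th mean, then $q=(2p-1)/(p-1)$ (Theorem \ref{thm:main}). These are the optimal exponents for unconstrained problems, and there is no logarithmic factor.
\item Accuracy $\eps$ takes $O(\eps^{-3})$ SQP steps, each with one constraint evaluation. Under a local error bound, which is weaker than LICQ, the same method takes $O(\eps^{-2})$ steps and its multipliers stay bounded (Theorem \ref{thm:eb}).
\item Every randomized algorithm needs $\Omega(\eps^{-3})$ constraint evaluations in the worst case (Theorem \ref{thm:lb}).
\end{enumerate}
In the setting of \cite{NAK}, a whole run of our method uses $O(\eps^{-3})$ samples (Corollary \ref{cor}). By the estimate in \cite[Section 3.5]{NAK}, a single iteration of their method at residual $\eps$ uses order $\eps^{-4}$. To our knowledge, neither almost sure convergence of \eqref{res} nor the optimal sample complexity was previously known for Problem \eqref{prob} without a constraint qualification.

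\medskip
\noindent\textbf{Related work.} StoSQP methods for equality constraints go back to \cite{BCRZ}. High-probability bounds appear in \cite{BXZ,FLN}, and almost sure convergence under heavy-tailed gradient noise in \cite{WFN}. Inequality constraints are also treated in \cite{CRZ,FKNDL}, and Gratton and Toint \cite{GT} obtain a global rate for an objective-function-free method.

The closest stochastic results for degenerate problems concern equality constraints. Berahas et al.\ \cite{BCOR} allow rank-deficient Jacobians, and O'Neill and Tang \cite{OT} add complexity bounds, of order $\eps^{-4}$ for the Lagrangian gradient. The penalty method of \cite{WMY} has a higher complexity. When the Jacobian degenerates, these guarantees control the stationarity of the constraint violation. The residual \eqref{res} contains the violation itself.

For deterministic problems, Birgin et al.\ \cite{BGMST} proved an $O(\eps^{-3})$ evaluation bound for unscaled approximate KKT points. Shi and Wang \cite{SW26} proved lower bounds for deterministic methods that grow as the Jacobian approaches singularity. Theorem \ref{thm:lb} rests on the same mechanism as their construction.

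Several ingredients of our method are borrowed. A large quadratic penalty started at a nearly feasible point is used without regularity in \cite{LinMaXu}. Linearizing inside the penalty is the Gauss--Newton idea, as in stabilized SQP \cite{Wright} and in \cite{BN}. Holding one gradient fixed over many steps is in the spirit of gradient sliding \cite{Lan}. Normalized steps are a known remedy for heavy tails \cite{HFH}. The recursive estimator is that of \cite{SARAH,SPIDER}, and the output rule follows \cite{GL}. Our contribution is the damping rule, its coupling with the sampling schedule, and the resulting theorems.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} introduces the merit function and the SQP direction. Section \ref{sec:scheme} presents and analyzes the scheme, and Section \ref{sec:concl} concludes. All proofs are in the appendices.

\medskip
\noindent\textbf{Notation.} The symbol $\|\cdot\|$ is the Euclidean or spectral norm, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. Maxima of vectors are entrywise. The functions $f,c,g$ are continuously differentiable on $\R^d$, and $\Omega$ is the feasible set.

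\section{Preliminaries}\label{sec:prelim}

For $z=(z',z'')\in\R^m\times\R^r$, let $\Pi(z)=(z',\max\{z'',0\})$. The constraint violation and the merit function are
\[
v(x)=\|\Pi(h(x))\|,\qquad \Phi_\eps(x)=f(x)+\frac{v(x)^2}{2\eps^2}.
\]
The map $\Pi$ is nonexpansive. The function $\|\Pi(\cdot)\|$ is the distance to the cone $\{0\}^m\times\R^r_-$, so it is convex and $1$-Lipschitz. The convex function $\frac12\|\Pi(\cdot)\|^2$ has gradient $\Pi$. We also have
\begin{equation}\label{cone}
\Pi(z)^Tz=\|\Pi(z)\|^2,\qquad \Pi(z)^Th(\bar x)\le0\quad\text{for all }\bar x\in\Omega .
\end{equation}

The goal $R\to0$ is meaningful without a constraint qualification. If $x_t\to x^\star$, $\lambda_t\ge0$ and $R(x_t,y_t)\to0$, then $x^\star$ satisfies the approximate KKT condition. That condition holds at every local minimizer \cite{AHM}, and it implies the KKT conditions under the cone-continuity property, the weakest condition with this effect \cite{AMRS}.

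In this section we fix $\eps\in(0,1/2]$, an estimate $w$ of $\nabla f(u)$, and a point $u$ such that
\begin{equation}\label{smooth}
\|A(u)\|\le G,\qquad \|\nabla f(x)-\nabla f(u)\|\vee\|A(x)-A(u)\|\le L\|x-u\|\quad\text{whenever }\|x-u\|\le1 .
\end{equation}
For $\|s\|\le1$, this gives
\begin{equation}\label{taylor}
|f(u+s)-f(u)-\nabla f(u)^Ts|\vee\|h(u+s)-h(u)-A(u)s\|\le\tfrac L2\|s\|^2 .
\end{equation}

\subsection{An inexact SQP direction}

Fix a tolerance $\chi>0$ and a symmetric matrix $B$ with $\|B\|\le\chi/4$. The choice $B=0$ is allowed. Our subproblem is
\begin{equation}\label{sub}
\min_{\|s\|\le\eps}\ w^Ts+\frac12s^TBs+\frac1{2\eps^2}\big\|\Pi\big(h(u)+A(u)s\big)\big\|^2 .
\end{equation}
It is always feasible, whatever the rank of $A(u)$. With a direction $s$ we associate a multiplier and an estimated Lagrangian gradient,
\begin{equation}\label{mult}
\hy=\eps^{-2}\,\Pi\big(h(u)+A(u)s\big),\qquad \rho=w+A(u)^T\hy .
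\end{equation}
We call $s$ \emph{admissible} if
\begin{equation}\label{adm}
\|s\|\le\eps\qquad\text{and}\qquad \rho^Ts+\eps\|\rho\|\le\chi\eps^2 .
\end{equation}
The test \eqref{adm} uses only known quantities, and it is all that the analysis asks of $s$.

\begin{lemma}\label{lem:dir}
Every point of the ball $\{\|s\|\le\eps\}$ that is close enough to a first-order stationary point of \eqref{sub} is admissible. Moreover, every $s$ in this ball satisfies
\begin{align}
R(u,\hy)&\le\|\rho\|+\|w-\nabla f(u)\|+v(u)+G\eps,\label{resbound}\\
\eps^2\|\hy\|&\le v(u)+G\eps,\qquad v(u+s)\le\eps^2\big(\|\hy\|+L/2\big).\label{ybound}
\end{align}
\end{lemma}
\begin{proof}See Appendix \ref{pf:dir}.\end{proof}

\subsection{The descent property of the damped step}

The gradient of $\Phi_\eps$ has a Lipschitz constant of order $\eps^{-2}$. The next lemma shows that the stepsize need only compensate for the current multiplier.

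\begin{lemma}\label{lem:descent}
If $s$ is admissible and $0<\alpha\le1/(1\vee\|\hy\|)$, then
\[
\Phi_\eps(u+\alpha s)\le\Phi_\eps(u)-\alpha\eps\|\rho\|+\alpha\eps\|w-\nabla f(u)\|+\alpha\eps^2\big(\chi+L+L^2/8\big).
\]
\end{lemma}
\begin{proof}See Appendix \ref{pf:descent}.\end{proof}

Every term of the change in $\Phi_\eps$ is proportional to $\alpha$. Progress therefore depends on the sum of the stepsizes, and not on the number of steps. In addition, the gradient error enters to the first power, which is what admits heavy tails.

\section{A Multiplier-Damped StoSQP Scheme}\label{sec:scheme}

\subsection{The proposed scheme}

The inputs are a point $x_0$, a tolerance $\chi>0$ and the moment exponent $p\in(1,2]$. At iteration $t\ge1$ we set
\[
\eps=\eps_t=2^{-t},\qquad T=\eps^{-2},\qquad
n=\begin{cases}1&\text{for the \emph{plain} estimator},\\ \eps^{-1}&\text{for the \emph{recursive} estimator}.\end{cases}
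\]
The iteration generates inner points $u_0,u_1,\dots$ with stepsizes $\alpha_0,\alpha_1,\dots$, and keeps a clock $\tau_i=\alpha_0+\dots+\alpha_{i-1}$ with $\tau_0=0$. Steps 2--4 are repeated until the clock reaches $T$.

\medskip
\noindent\textbf{Step 1: Find a nearly feasible starting point.} Let $\psi=v^2/2$ and $a_0=x_0$. Define $a_{k+1}=a_k-\beta_k\nabla\psi(a_k)$, where $\beta_k$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ with
\[
\psi(a_{k+1})\le\psi(a_k)-\tfrac{\beta_k}2\|\nabla\psi(a_k)\|^2 .
\]
This deterministic sequence is shared by all iterations and uses no samples. We advance it until $v(a_k)\le\eps$ and set $u_0=a_k$. Any other point with $v(u_0)\le\eps$, determined by the previous iterations, may be used as a warm start instead.

\medskip
\noindent\textbf{Step 2: Estimate the objective gradient.} This step is performed only when $\tau_i$ equals an integer $j$. We set $z_j=u_i$, draw a fresh batch, and compute
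\begin{equation}\label{est}
w_j=\begin{cases}
\dfrac1b\sum_{\xi}\nabla F(z_j;\xi)&\text{if $n$ divides $j$},\\[8pt]
w_{j-1}+\dfrac1{b'}\sum_{\xi}\big[\nabla F(z_j;\xi)-\nabla F(z_{j-1};\xi)\big]&\text{otherwise}.
\end{cases}
\end{equation}
The batch sizes in the two cases are $b=\lceil\eps^{-p/(p-1)}\rceil$ and $b'=\lceil n^{1/(p-1)}\rceil$.

\medskip
\noindent\textbf{Step 3: Decide the search direction.} With $u=u_i$ and $w=w_{\lfloor\tau_i\rfloor}$, we solve \eqref{sub} until we have an admissible direction $s_i$. We define $\hy_i$ and $\rho_i$ by \eqref{mult}.

\medskip
\noindent\textbf{Step 4: Set the stepsize.} We let
\begin{equation}\label{step}
\alpha_i=\frac1{1\vee\|\hy_i\|}\wedge\big(\lfloor\tau_i\rfloor+1-\tau_i\big),\qquad u_{i+1}=u_i+\alpha_is_i .
\end{equation}
The second term makes the clock stop at every integer. If $v(u_{i+1})>1$, we \emph{abandon} the iteration and return $(x_t,y_t)=(u_0,0)$.

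\medskip
\noindent\textbf{Step 5: Select the output.} We draw $t$ independent times uniformly from $[0,T)$. A time in $[\tau_i,\tau_{i+1})$ selects the candidate $(u_i,\hy_i)$. For each candidate, we evaluate \eqref{res} with $\nabla f$ replaced by an average over $b''=\lceil\eps^{-(2p-1)/(p-1)}/t\rceil$ fresh samples. The candidate with the smallest value is returned as $(x_t,y_t)$. The times can be drawn in advance, so only $t$ candidates need to be stored.

\begin{algorithm}[t]
\caption{Multiplier-damped StoSQP}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $x_0$, $\chi>0$, $p\in(1,2]$, and the choice of estimator.
\For{$t=1,2,\dots$}
\State Set $\eps=2^{-t}$, $i=0$, $\tau_0=0$, and find $u_0$ with $v(u_0)\le\eps$. \Comment{Step 1}
\While{$\tau_i<\eps^{-2}$ and $v(u_i)\le1$}
\State If $\tau_i$ is an integer, renew the gradient estimate by \eqref{est}. \Comment{Step 2}
\State Compute $s_i$ satisfying \eqref{adm}. \Comment{Step 3}
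\State Apply \eqref{step}, set $\tau_{i+1}=\tau_i+\alpha_i$, and increase $i$ by one. \Comment{Step 4}
\EndWhile
\State If $v(u_i)>1$, let $(x_t,y_t)=(u_0,0)$. Otherwise take the best of $t$ candidates. \Comment{Step 5}
\EndFor
\end{algorithmic}
\end{algorithm}

\medskip
Algorithm \ref{alg} summarizes the scheme. It needs no objective values, Hessians, Lipschitz constants or noise level. The warm start, the matrices $B$ and the subproblem solver may be arbitrary measurable functions of the past samples. We write $R_t=R(x_t,y_t)$. We let $S_t$ and $N_t$ be the numbers of samples and of SQP steps used in iterations $1,\dots,t$.

\subsection{Assumptions and the feasibility phase}

\begin{assumption}[Regularity]\label{ass:reg}
A deterministic set $\X$ contains the sequence $\{a_k\}$ and all points at which \eqref{sub} is solved. There are constants $L,G,\Delta>0$ and $\finf$ such that \eqref{smooth} holds at every $u\in\X$, $f(x)\ge\finf$ whenever $\|x-u\|\le1$ for some $u\in\X$, and $f(u_0)\le\finf+\Delta$ at every starting point $u_0$.
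\end{assumption}

By construction, the level set $\{x:v(x)\le1\vee v(x_0)\}$ contains all the points in question. Hence Assumption \ref{ass:reg} holds, with no hypothesis on the iterates, if this set is compact and $f,c,g\in C^2$. For $C^2$ functions it also holds if the primal iterates stay in some compact set, as is assumed in \cite{NAK}. Nothing is assumed about the multipliers.

\begin{assumption}[Noise]\label{ass:noise}
Let $\zeta(x;\xi)=\nabla F(x;\xi)-\nabla f(x)$. There is $\sigma>0$ such that
\begin{enumerate}
\item $\E[\zeta(x;\xi)]=0$ and $\E\|\zeta(x;\xi)\|^p\le\sigma^p$ for all $x\in\X$;
\item if the recursive estimator is used, $\E\|\zeta(x;\xi)-\zeta(x';\xi)\|^p\le\sigma^p\|x-x'\|^p$ for all $x,x'\in\X$ with $\|x-x'\|\le1$.
\end{enumerate}
\end{assumption}

The last assumption is \emph{not} used in the main theorem. It only yields a better step count.

\begin{assumption}[Local error bound]\label{ass:eb}
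The set $\Omega$ is nonempty, and there are $\kappa,\delta>0$ such that $\dist(x,\Omega)\le\kappa v(x)$ whenever $\dist(x,\X)\le\delta$ and $v(x)\le\delta$.
\end{assumption}

Finding a feasible point is a global problem, so a local method may stall at an infeasible one. In our scheme this can happen only in Step 1, and whether it happens does not depend on the samples.

\begin{lemma}\label{lem:feas}
Suppose Assumption \ref{ass:reg} holds.
\begin{enumerate}
\item Either $v(a_k)\to0$, or $v(a_k)$ decreases to a positive limit and $\nabla v(a_k)\to0$. In both cases, $O(\eps^{-2}\log(1/\eps))$ constraint evaluations produce a point $a_k$ with $v(a_k)\le\eps$ or $\|\nabla v(a_k)\|\le\eps$.
\item If $\X$ is compact and $\nabla\psi\ne0$ on $\X\setminus\Omega$, then $v(a_k)\to0$.
\item If $v(a_k)\to0$ and Assumption \ref{ass:eb} holds, then Step 1 makes $O(t)$ constraint evaluations in iterations $1,\dots,t$.
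\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{pf:feas}.\end{proof}

If $x_0$ is feasible, then $a_k=x_0$ for all $k$ and Step 1 is trivial.

\subsection{Convergence analysis}

Fix an iteration $t$, and let $I$ be the number of its SQP steps. The errors of the gradient estimates are $e_j=w_j-\nabla f(z_j)$, for $0\le j<T$. If the iteration is abandoned, we define the remaining errors by freezing $z_j$ at its last value and continuing \eqref{est}. This is only a device for the analysis. Let
\begin{equation}\label{defD}
\cE=\eps\sum_{j=0}^{T-1}\|e_j\|,\qquad D=\Delta+1+\chi+2L+\frac{L^2}8+\cE,\qquad \bar R=\frac1T\sum_{i=0}^{I-1}\alpha_iR(u_i,\hy_i).
\end{equation}
The first lemma holds for every realization of the samples. It bounds all quantities of interest by the single random variable $D$.

\begin{lemma}\label{lem:path}
Under Assumption \ref{ass:reg}, $I$ is finite and the following hold.
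\begin{enumerate}
\item $f(u_i)-\finf\le D$ and $v(u_i)\le\sqrt{2D}\,\eps$ for $0\le i\le I$. In particular, the iteration is not abandoned if $2D\eps^2\le1$.
\item $\bar R\le(5D+G)\eps$.
\item $I\le2T+\sum_{i<I}\alpha_i\|\hy_i\|\le(2D+G+1)\eps^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{pf:path}.\end{proof}

The second lemma shows that $D$ is unlikely to exceed a constant that does not depend on $t$.

\begin{lemma}\label{lem:noise}
Let $D_0=\Delta+2+\chi+2L+L^2/8+4\sigma$. Under Assumptions \ref{ass:reg} and \ref{ass:noise},
\[
\E[D]\le D_0\qquad\text{and}\qquad P(D>D_0)\le32\sigma^p\eps^{p-1}.
\]
\end{lemma}
\begin{proof}See Appendix \ref{pf:noise}.\end{proof}

Together, the two lemmas give the main result.

\begin{theorem}[Global convergence at the optimal rate]\label{thm:main}
Suppose that Assumptions \ref{ass:reg} and \ref{ass:noise} hold and that $v(a_k)\to0$. Let
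\[
q=\frac{3p-2}{p-1}\ \text{ for the plain estimator},\qquad q=\frac{2p-1}{p-1}\ \text{ for the recursive estimator}.
\]
There is a constant $\Upsilon$, depending only on $(L,G,\Delta,\sigma,p,\chi)$, with the following properties.
\begin{enumerate}
\item For all $t\ge1$, $\E[R_t]\le\Upsilon\eps_t$ and $P(R_t>\Upsilon\eps_t)\le\Upsilon t^p\eps_t^{p-1}$.
\item For all $t\ge1$, $S_t\le7\eps_t^{-q}$ and $\E[N_t]\le\Upsilon\eps_t^{-3}$.
\item Almost surely, $R_t\le\Upsilon\eps_t$ and $N_t\le\Upsilon\eps_t^{-3}$ for all large $t$.
\end{enumerate}
In particular, almost surely,
\[
\lim_{t\to\infty}R_t=0,\qquad R_t=O\big(S_t^{-1/q}\big),\qquad R_t=O\big(N_t^{-1/3}\big).
\]
\end{theorem}
\begin{proof}See Appendix \ref{pf:main}.\end{proof}

\begin{remark}
Theorem \ref{thm:main} covers problems with no KKT point. For $\min x$ subject to $x^2\le0$, started at $x_0=0$, it gives $R_t\to0$, and this forces $\lambda_t\to\infty$. No result that assumes or proves bounded multipliers can apply to this problem. The theorem also covers complementarity constraints $x_1x_2=0$, $x_1\ge0$, $x_2\ge0$, for which the Mangasarian--Fromovitz condition fails at every feasible point.
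\end{remark}

When the constraints are regular, the multipliers are bounded and \eqref{step} takes longer steps automatically.

\begin{theorem}[Adaptation to regular constraints]\label{thm:eb}
Suppose that the conditions of Theorem \ref{thm:main} and Assumption \ref{ass:eb} hold. Then, almost surely, $N_t=O(\eps_t^{-2})$, the sequence $\{y_t\}$ is bounded, and every accumulation point of $\{x_t\}$ is a KKT point of Problem \eqref{prob}.
\end{theorem}
\begin{proof}See Appendix \ref{pf:eb}.\end{proof}

In this case, let $s$ be the direction computed at $x_t$. By \eqref{ybound}, $v(x_t+s)=O(\eps_t^2)$, so $x_t+s$ is a valid warm start for all large $t$.

We now specialize to the setting of \cite{NAK}. Assumption 4 of that paper has two parts:
\begin{enumerate}[label=(\roman*)]
\item LICQ holds at every feasible point;
\item at every $x\in\X\setminus\Omega$, some $z$ satisfies $c_k(x)+\nabla c_k(x)^Tz=0$ for all $k$ with $c_k(x)\ne0$, and $g_k(x)+\nabla g_k(x)^Tz\le0$ for all $k$ with $g_k(x)>0$.
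\end{enumerate}

\begin{corollary}\label{cor}
Let $f,c,g\in C^2$, and run Algorithm \ref{alg} from any $x_0$ with $p=2$ and the recursive estimator. Suppose its primal points stay in a compact convex set $\X$, on which $\nabla F$ is unbiased and $\nabla F$ and $\nabla^2F$ are uniformly bounded. If (ii) holds, then $R_t=O(S_t^{-1/3})$ almost surely. If (i) holds as well, then also $R_t=O(N_t^{-1/2})$ almost surely.
\end{corollary}
\begin{proof}See Appendix \ref{pf:cor}.\end{proof}

\subsection{Discussion on sample and evaluation complexities}

\noindent\textbf{Objective samples.} By Theorem \ref{thm:main}, $O(\eps^{-q})$ samples give an expected residual of at most $\eps$. Our problem class contains the smooth unconstrained problems, with $\X=\R^d$ and $u_0=x_0$. For $p=2$, every randomized algorithm needs $\Omega(\eps^{-4})$ samples on those problems, and $\Omega(\eps^{-3})$ under mean-square smoothness \cite{ACDFSW}. For $p<2$, the two values of $q$ match the lower bounds for zero-respecting algorithms in \cite{Zhang} and \cite{Fradin}. Arbitrarily degenerate constraints therefore do not raise the order of the sample complexity.

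\medskip
\noindent\textbf{Constraint evaluations.} Degeneracy does raise the number of constraint evaluations, and the exponent $3$ in Theorem \ref{thm:main} is sharp.

\begin{theorem}[Lower bound]\label{thm:lb}
There are numerical constants $C_0,\eps_\star>0$ with the following property. For every $\eps\le\eps_\star$ and every randomized algorithm that evaluates $(h,A)$ at no more than $C_0\eps^{-3}$ points, there is an instance of Problem \eqref{prob} on which the output has $R>\eps$ with probability at least $1/2$. The instance has a known deterministic objective, two inequality constraints and a feasible initial point. It satisfies Assumption \ref{ass:reg} with $\X=\{v\le1\}$, $L=1$ and $G=\Delta=3$.
\end{theorem}
\begin{proof}See Appendix \ref{pf:lb}.\end{proof}

As usual for such bounds, the instance and its dimension depend on $\eps$. For problems with a feasible initial point, Algorithm \ref{alg} thus has the optimal order in samples and in constraint evaluations at the same time.

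\subsection{Discussion on computations and limitations}

Each SQP step evaluates $(h,A)$ once and solves \eqref{sub} inexactly. The subproblem is convex when $B\succeq0$. Our bounds count oracle calls and do not include this linear algebra, which costs more than a step of a first-order penalty method such as \cite{LMX}.

The results have four further limitations. First, they concern Algorithm \ref{alg}, and give no rate for the algorithm of \cite{NAK}. Second, the limit $R_t\to0$ is proved for the outer iterates; for the inner points we bound the violation and the weighted average $\bar R$. Third, the batch sizes use $p$, and we have not optimized the dependence on $L$, $G$, $\Delta$ or $\sigma$. Fourth, we do not treat biased oracles as in \cite{CQR} or limit distributions as in \cite{GNMN}, and we report no numerical experiments.

\section{Conclusion}\label{sec:concl}

We proved that the KKT residuals of a StoSQP method converge to zero almost surely with no constraint qualification, no bound on the multipliers, and only a $p$-th moment of the noise. The sample complexity has the order of the unconstrained problem. The price of degeneracy is a factor $1/\eps$ in constraint evaluations. This price is unavoidable in general, and the method does not pay it under an error bound.

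It remains open whether a single-loop method can have the same guarantees for its full sequence of iterates, and whether the results extend to second-order conditions or to constraints that are themselves sampled.

\appendix
\numberwithin{equation}{section}

\section{Proofs of Section \ref{sec:prelim}}

In this appendix, $h$, $A$ and $g$ are evaluated at $u$ unless an argument is shown.

\subsection{Proof of Lemma \ref{lem:dir}}\label{pf:dir}

The objective of \eqref{sub} has gradient $\rho+Bs$. At a stationary point, $(\rho+Bs)^T(s'-s)\ge0$ for all $\|s'\|\le\eps$. Minimizing over $s'$ gives $(\rho+Bs)^Ts+\eps\|\rho+Bs\|\le0$. Hence
\[
\rho^Ts+\eps\|\rho\|\le2\|B\|\eps^2\le\chi\eps^2/2 .
\]
The left side is continuous in $s$, which proves the first claim.

Write $\hy=(\hat\mu,\hat\lambda)$, so that $\hat\lambda\ge0$. For each $k$, we claim that
\[
|\max\{g_k,-\hat\lambda_k\}|\le\max\{g_k,0\}+|\nabla g_k^Ts| .
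\]
If $g_k\ge0$, the left side equals $g_k$. If $g_k<0$ and $\hat\lambda_k=0$, it is zero. If $g_k<0$ and $\hat\lambda_k>0$, then $g_k+\nabla g_k^Ts>0$, and the left side is at most $|g_k|<\nabla g_k^Ts$. This proves the claim, and therefore
\[
\|(c(u),\max\{g,-\hat\lambda\})\|\le v(u)+\|As\|\le v(u)+G\eps .
\]
Since $\|\nabla f(u)+A^T\hy\|\le\|\rho\|+\|w-\nabla f(u)\|$, we obtain \eqref{resbound}. Both bounds in \eqref{ybound} hold because $\|\Pi(\cdot)\|$ is $1$-Lipschitz; the second also uses \eqref{taylor}.

\subsection{Proof of Lemma \ref{lem:descent}}\label{pf:descent}

Let $Q(s')=\|\Pi(h+As')\|^2/(2\eps^2)$. Then $Q(0)=v(u)^2/(2\eps^2)$, $Q(s)=\eps^2\|\hy\|^2/2$ and $\nabla Q(s)=A^T\hy$. Convexity of $Q$ and \eqref{adm} give
\begin{equation}\label{A1}
w^Ts+Q(s)-Q(0)\le w^Ts+\hy^TAs=\rho^Ts\le-\eps\|\rho\|+\chi\eps^2 .
\end{equation}
By \eqref{taylor} and convexity of $\|\Pi(\cdot)\|$,
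\[
v(u+\alpha s)\le\|\Pi(h+\alpha As)\|+\tfrac L2\alpha^2\eps^2\le(1-\alpha)v(u)+\alpha\eps^2\big(\|\hy\|+\alpha L/2\big).
\]
The right side is a convex combination, so its square is at most the same combination of the squares. Using $\alpha\|\hy\|\le1$ and $\alpha\le1$, we get
\[
v(u+\alpha s)^2\le(1-\alpha)v(u)^2+\alpha\eps^4\big(\|\hy\|^2+L+L^2/4\big).
\]
Dividing by $2\eps^2$ gives
\begin{equation}\label{A2}
\frac{v(u+\alpha s)^2}{2\eps^2}\le Q(0)+\alpha\big(Q(s)-Q(0)\big)+\alpha\eps^2\big(L/2+L^2/8\big).
\end{equation}
For the objective, \eqref{taylor} gives
\begin{equation}\label{A3}
f(u+\alpha s)\le f(u)+\alpha w^Ts+\alpha\eps\|w-\nabla f(u)\|+\alpha\eps^2L/2 .
\end{equation}
Adding \eqref{A2} and \eqref{A3} and applying \eqref{A1} proves the lemma.

\section{Proofs of Section \ref{sec:scheme}}

We first record a consequence of Assumption \ref{ass:reg}. Applying \eqref{taylor} to a unit step along $-\nabla f(u)$ shows that
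\begin{equation}\label{gradf}
\|\nabla f(u)\|\le f(u)-\finf+L/2\qquad\text{for all }u\in\X .
\end{equation}

\subsection{Proof of Lemma \ref{lem:feas}}\label{pf:feas}

Let $v_0=v(x_0)$. We have $v(a_k)\le v_0$ and $\nabla\psi=A^T\Pi(h)$, so $\|\nabla\psi(a_k)\|\le Gv_0$. For $\|x-a_k\|\le1$, \eqref{smooth} gives $\|A(x)\|\le G+L$, and hence
\[
\|\nabla\psi(x)-\nabla\psi(a_k)\|\le L_\psi\|x-a_k\|,\qquad L_\psi=(G+L)^2+Lv_0 .
\]
Every stepsize $\beta\le1/(L_\psi\vee Gv_0)$ therefore passes the test in Step 1. So $\beta_k\ge\underline\beta:=1/(2(1\vee L_\psi\vee Gv_0))$, and each line search uses a bounded number of evaluations. Where $v>0$ we have $\nabla\psi=v\nabla v$. Thus, as long as $v(a_k)>0$,
\begin{equation}\label{B1}
v(a_{k+1})^2\le v(a_k)^2\big(1-\underline\beta\|\nabla v(a_k)\|^2\big)\le v_0^2\exp\Big(-\underline\beta\sum_{l\le k}\|\nabla v(a_l)\|^2\Big).
\end{equation}

(a) If $v(a_k)$ has a positive limit, the series in \eqref{B1} converges, so $\nabla v(a_k)\to0$. If $v(a_k)>\eps$ and $\|\nabla v(a_l)\|>\eps$ for all $l<k$, then \eqref{B1} gives $k\le2\log(v_0/\eps)/(\underline\beta\eps^2)$.

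(b) If the limit were positive, an accumulation point of $\{a_k\}$ would lie in $\X\setminus\Omega$ and satisfy $\nabla\psi=0$, by part (a).

(c) For all large $k$, we have $\nu:=v(a_k)\le\delta\wedge\kappa^{-1}\wedge(L\kappa^2)^{-1}$. Suppose $\nu>0$. Choose $\bar s$ with $a_k+\bar s\in\Omega$ and $\|\bar s\|\le\kappa\nu\le1$, and let $\pi=\Pi(h(a_k))$. By \eqref{cone} and \eqref{taylor},
\[
\nu^2=\pi^T\big(h(a_k)+A(a_k)\bar s\big)-\nabla\psi(a_k)^T\bar s\le\tfrac12L\kappa^2\nu^3+\kappa\nu^2\|\nabla v(a_k)\| .
\]
Hence $\|\nabla v(a_k)\|\ge1/(2\kappa)$. By \eqref{B1}, $v(a_k)$ decays geometrically, so it falls below $2^{-t}$ within $O(t)$ steps.

\subsection{Proof of Lemma \ref{lem:path}}\label{pf:path}

Every point at which \eqref{sub} is solved has $v(u_i)\le1$, so $\|\hy_i\|\le(1+G)\eps^{-2}$ by \eqref{ybound}. Each step either brings the clock to an integer or satisfies $\alpha_i(1\vee\|\hy_i\|)=1$. At most $T$ steps are of the first kind, and $\sum_i\alpha_i\le T$. Hence $I$ is finite and
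\begin{equation}\label{B2}
I\le T+\sum_{i<I}\alpha_i(1\vee\|\hy_i\|)\le2T+\sum_{i<I}\alpha_i\|\hy_i\| .
\end{equation}

Let $j(i)=\lfloor\tau_i\rfloor$. For each $j$, the stepsizes with $j(i)=j$ sum to at most one, and $\|s_i\|\le\eps$. Therefore
\begin{equation}\label{B3}
\|z_{j+1}-z_j\|\le\eps,\qquad\|u_i-z_{j(i)}\|\le\eps,\qquad\|w_{j(i)}-\nabla f(u_i)\|\le\|e_{j(i)}\|+L\eps ,
\end{equation}
and $\eps\sum_i\alpha_i\|e_{j(i)}\|\le\cE$.

We now sum the inequality of Lemma \ref{lem:descent} over $i<k$, for any $k\le I$. We use \eqref{B3}, the bound $\eps^2\sum_i\alpha_i\le1$, and $\Phi_\eps(u_0)\le\finf+\Delta+\frac12$. The result is
\begin{equation}\label{B4}
\big(f(u_k)-\finf\big)+\frac{v(u_k)^2}{2\eps^2}+\eps\sum_{i<k}\alpha_i\|\rho_i\|\le D .
\end{equation}
The point $u_k$ is within $\eps$ of a point of $\X$, so all three terms on the left are nonnegative. This proves (a).

For (b), combine \eqref{resbound}, \eqref{B3} and part (a) to get
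\[
R(u_i,\hy_i)\le\|\rho_i\|+\|e_{j(i)}\|+\big(L+\sqrt{2D}+G\big)\eps .
\]
Multiply by $\alpha_i/T=\eps^2\alpha_i$ and sum. By \eqref{B4},
\[
\bar R\le\big(D+\cE+L+\sqrt{2D}+G\big)\eps\le(5D+G)\eps ,
\]
since $\cE\le D$, $L\le D$ and $D\ge1$.

For (c), \eqref{ybound} and part (a) give $\|\hy_i\|\le(2D+G)/\eps$. We insert this in \eqref{B2} and use $2T\le\eps^{-3}$.

\subsection{Proof of Lemma \ref{lem:noise}}\label{pf:noise}

Split $\{0,\dots,T-1\}$ into $K=T/n\ge1/\eps$ consecutive blocks of length $n$. Let $\cG_k$ be generated by all randomness that precedes the first batch of block $k$. If block $k$ starts at $j_0$ and contains $j$, then \eqref{est} gives
\[
e_j=\frac1b\sum_\xi\zeta(z_{j_0};\xi)+\sum_{l=j_0+1}^{j}\frac1{b'}\sum_\xi\big[\zeta(z_l;\xi)-\zeta(z_{l-1};\xi)\big].
\]
The double sum is empty for the plain estimator. Each $z_l$ lies in $\X$ and is determined before its batch is drawn, so the individual summands are martingale differences. Lemma \ref{lem:vbe}, Assumption \ref{ass:noise} and \eqref{B3} yield
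\[
\E\big[\|e_j\|^p\mid\cG_k\big]\le2\sigma^p\big(b^{1-p}+n\,(b')^{1-p}\eps^p\big)\le4\sigma^p\eps^p .
\]

Let $Z_k$ be the average of $\|e_j\|/\eps$ over block $k$. Then $Z_k$ is $\cG_{k+1}$-measurable and $\cE=K^{-1}\sum_kZ_k$. By Jensen's inequality, $\E[Z_k^p\mid\cG_k]\le4\sigma^p$ and $\E[Z_k\mid\cG_k]\le4\sigma$. Hence $\E[\cE]\le4\sigma$, which gives $\E[D]\le D_0$.

The variables $W_k=Z_k-\E[Z_k\mid\cG_k]$ are martingale differences, and $\E|W_k|^p\le2^p\,\E[Z_k^p]\le16\sigma^p$. Markov's inequality and Lemma \ref{lem:vbe} give
\[
P(D>D_0)=P(\cE>4\sigma+1)\le\E\Big|\frac1K\sum_kW_k\Big|^p\le32\sigma^pK^{1-p}\le32\sigma^p\eps^{p-1}.
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

Since $v(a_k)\to0$, Step 1 always terminates. By Lemma \ref{lem:path}, every iteration is then completed. Fix $t$ and write $\eps=\eps_t$.

\medskip
(a) Condition on the inner loop, and suppose that it is not abandoned. Then $\sum_i\alpha_i=T$. The true residuals $R^{(1)},\dots,R^{(t)}$ of the candidates are independent, each with mean $\bar R$. By Markov's inequality,
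\begin{equation}\label{B5}
\min_kR^{(k)}\le2\bar R\quad\text{with conditional probability at least }1-2^{-t}=1-\eps .
\end{equation}
Let $M$ be the largest norm among the errors of the $t$ gradient averages in Step 5, and set $M=0$ if the iteration is abandoned. Each estimated residual is within $M$ of the true one, so
\begin{equation}\label{B6}
R_t\le\min_kR^{(k)}+2M .
\end{equation}
By Lemma \ref{lem:vbe}, $\E[M^p]\le2t\sigma^p(b'')^{1-p}\le2\sigma^pt^p\eps^{2p-1}$. Therefore
\begin{equation}\label{B7}
P(M>\eps)\le2\sigma^pt^p\eps^{p-1},\qquad\E[M]\le2\sigma\big(t\,2^{-t(p-1)/p}\big)\eps .
\end{equation}
The factor in parentheses is bounded by a constant that depends only on $p$.

Suppose first that $2D_0\eps^2\le1$. On the event $\{D\le D_0\}$, Lemma \ref{lem:path} shows that the iteration is not abandoned and that $\bar R\le(5D_0+G)\eps$. Lemma \ref{lem:noise} and \eqref{B5}--\eqref{B7} then give
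\[
P\big(R_t>(10D_0+2G+2)\eps\big)\le32\sigma^p\eps^{p-1}+\eps+2\sigma^pt^p\eps^{p-1}.
\]
Since $\eps\le\eps^{p-1}$, this is the claimed tail bound. If instead $2D_0\eps^2>1$, the tail bound is trivial for $\Upsilon\ge\sqrt{2D_0}$.

For the expectation, Lemma \ref{lem:path}(a) shows that the iteration is abandoned with probability at most $P(2D\eps^2>1)\le2D_0\eps^2$. In that event, \eqref{gradf} gives $R_t\le\|\nabla f(u_0)\|+v(u_0)\le D_0$. Otherwise we apply \eqref{B6} with $\min_kR^{(k)}\le R^{(1)}$. Hence
\[
\E[R_t]\le(5D_0+G)\eps+2\,\E[M]+2D_0^2\eps^2\le\Upsilon\eps .
\]

\medskip
(b) With the plain estimator, Step 2 draws at most $Tb\le2\eps^{-q}$ samples. With the recursive estimator, it draws at most $\eps^{-1}(b+nb')\le4\eps^{-q}$. Step 5 draws $tb''\le2\eps^{-(2p-1)/(p-1)}\le2\eps^{-q}$. Since $q\ge3$, summing over the iterations gives $S_t\le6\cdot\frac87\eps_t^{-q}\le7\eps_t^{-q}$. Similarly, Lemmas \ref{lem:path}(c) and \ref{lem:noise} give $\E[N_t]\le\frac87(2D_0+G+1)\eps_t^{-3}$.

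\medskip
(c) The probability bounds in part (a) and Lemma \ref{lem:noise} are summable in $t$. By the Borel--Cantelli lemma, almost surely, $R_t\le\Upsilon\eps_t$ and $D\le D_0$ in all but finitely many iterations. The exceptional iterations take finitely many steps in total. Lemma \ref{lem:path}(c) therefore gives $N_t\le2(2D_0+G+1)\eps_t^{-3}$ for all large $t$. The final rates follow by eliminating $\eps_t$.

\subsection{Proof of Theorem \ref{thm:eb}}\label{pf:eb}

Let $H=2D_0+G+L$. Almost surely, for all large $t$, we have $D\le D_0$, the iteration is not abandoned, $H\eps\le\delta$ and $(1+\kappa H)\eps\le1$. Fix such a $t$ and an inner step, and drop the index $i$.

By \eqref{ybound} and Lemma \ref{lem:path}(a),
\[
v(u+s)\le\eps^2\big(\|\hy\|+L/2\big)\le H\eps\le\delta .
\]
Also $\dist(u+s,\X)\le\eps\le\delta$. Assumption \ref{ass:eb} thus provides $\bar s$ with
\[
u+\bar s\in\Omega,\qquad\|\bar s-s\|\le\kappa\eps^2\big(\|\hy\|+L/2\big),\qquad\|\bar s\|\le(1+\kappa H)\eps\le1 .
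\]
Evaluate $h$ and $A$ at $u$. By \eqref{cone} and \eqref{taylor},
\begin{align*}
\eps^2\|\hy\|^2=\hy^T(h+As)&=\hy^T(h+A\bar s)+(A^T\hy)^T(s-\bar s)\\
&\le\tfrac L2(1+\kappa H)^2\eps^2\|\hy\|+\kappa\eps^2\|A^T\hy\|\big(\|\hy\|+L/2\big).
\end{align*}
If $\|\hy\|\ge L/2$, dividing by $\eps^2\|\hy\|$ gives
\[
\|\hy\|\le\tfrac L2(1+\kappa H)^2+2\kappa\|A^T\hy\| .
\]
This bound is trivial if $\|\hy\|<L/2$. By \eqref{gradf} and Lemma \ref{lem:path}(a),
\[
\|A^T\hy\|\le\|\nabla f(u)\|+R(u,\hy)\le D_0+L/2+R(u,\hy).
\]
Hence, for a constant $\Upsilon'$ that does not depend on $t$ or $i$,
\begin{equation}\label{B8}
\|\hy_i\|\le\Upsilon'+2\kappa R(u_i,\hy_i).
\end{equation}

Inserting \eqref{B8} in Lemma \ref{lem:path}(c) gives $I\le(2+\Upsilon'+2\kappa\bar R)T$. Since $\bar R\le5D_0+G$, we conclude that $N_t=O(\eps_t^{-2})$. The output is one of the pairs $(u_i,\hy_i)$, so \eqref{B8} and $R_t\to0$ show that $\{y_t\}$ is bounded. If a subsequence of $\{x_t\}$ converges to $x^\star$, then along a further subsequence $y_t\to y^\star$. By continuity, $R(x^\star,y^\star)=0$, which is the KKT system.

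\subsection{Proof of Corollary \ref{cor}}\label{pf:cor}

Assumption \ref{ass:reg} holds by compactness. Assumption \ref{ass:noise} holds with $p=2$, because the realized gradients are uniformly bounded and uniformly Lipschitz on the convex set $\X$. For $x\in\X\setminus\Omega$ and $z$ as in (ii),
\[
\nabla\psi(x)^Tz=\sum_kc_k\nabla c_k^Tz+\sum_k\max\{g_k,0\}\nabla g_k^Tz\le-v(x)^2<0 .
\]
Lemma \ref{lem:feas}(b) gives $v(a_k)\to0$, so $\Omega\cap\X\ne\emptyset$ and Theorem \ref{thm:main} applies with $q=3$.

Suppose that (i) also holds. By Robinson's theorem \cite{Robinson}, each feasible point satisfying the Mangasarian--Fromovitz condition, and in particular LICQ, has an open neighborhood on which $\dist(\cdot,\Omega)\le\kappa v$ for some $\kappa$. Finitely many of these neighborhoods cover $\Omega\cap\X$. As $\delta\downarrow0$, the compact sets $\{x:\dist(x,\X)\le\delta,\ v(x)\le\delta\}$ decrease to $\Omega\cap\X$, so one of them lies in the union of the neighborhoods. Assumption \ref{ass:eb} follows, and Theorem \ref{thm:eb} applies.

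\subsection{Proof of Theorem \ref{thm:lb}}\label{pf:lb}

We use the following result of Carmon, Duchi, Hinder and Sidford \cite[Theorem 2, first-order case]{CDHS}. There is a numerical constant $C_1>0$ such that the following holds whenever $\Delta'/\eps'^2$ exceeds a numerical constant. For every randomized algorithm that queries values and gradients, there are a dimension $d$ and a smooth $\varphi:\R^d\to\R$, with $1$-Lipschitz gradient and $\varphi(0)-\inf\varphi\le\Delta'$, such that with probability at least $1/2$ each of the first $C_1\Delta'/\eps'^2$ queries has $\|\nabla\varphi\|>\eps'$.

Let $\eps\le1/200$, $\Delta'=\eps$ and $\eps'=10\eps^2$. Given any $\varphi$ in this class, consider the following problem in $(x,\theta)\in\R^d\times\R$:
\[
\min\ f=\log(1+\exp\theta)\qquad\text{s.t.}\quad g_1=\varphi(x)-\varphi(0)-\eps\theta\le0,\qquad g_2=\theta-1\le0 .
\]
The origin is feasible, $f\ge0$, and $\nabla f$ and $A$ are $1$-Lipschitz. On $\{v\le1\}$ we have $\theta\le2$, so $f\le3$ and $\varphi(x)-\inf\varphi\le1+3\eps$. There $\|\nabla\varphi(x)\|^2\le2(\varphi(x)-\inf\varphi)\le3$, and hence $\|A\|\le3$. So Assumption \ref{ass:reg} holds with the stated constants.

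Suppose that $R((x,\theta),\lambda)\le\eps$. The complementarity block of \eqref{res} gives $g_1\le\eps$ and $\lambda_2\ge-\eps$. Since $\varphi(x)-\varphi(0)\ge-\eps$, the first inequality gives $\theta\ge-2$. Thus $\partial_\theta f\ge1/(1+\exp2)>0.11$. The $\theta$-component of the Lagrangian gradient is $\partial_\theta f-\eps\lambda_1+\lambda_2$, and it is at most $\eps$. Therefore
\[
\eps\lambda_1\ge0.11-2\eps\ge0.1 .
\]
The $x$-component is $\lambda_1\nabla\varphi(x)$, and its norm is at most $\eps$. Hence $\|\nabla\varphi(x)\|\le10\eps^2=\eps'$.

An algorithm for the constrained problem that makes $N$ evaluations can be simulated with $N+2$ queries to $\varphi$: one at the origin, one for each evaluation, and one at the output. If $N+2\le C_1\Delta'/\eps'^2=C_1\eps^{-3}/100$, then for some $\varphi$ the output has $R>\eps$ with probability at least $1/2$. The theorem follows with $C_0=C_1/200$ and $\eps_\star$ small enough.

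\section{An Auxiliary Lemma}

The following vector form of the von Bahr--Esseen inequality \cite{vBE} is well known. We include a proof for completeness.

\begin{lemma}\label{lem:vbe}
Let $p\in(1,2]$, and let $X_1,\dots,X_N$ be martingale differences in a Euclidean space with finite $p$-th moments. Then $\E\|\sum_kX_k\|^p\le2\sum_k\E\|X_k\|^p$. The same holds conditionally on the initial $\sigma$-algebra.
\end{lemma}

\begin{proof}
Let $\gamma=p-1$, and define $\phi(a)=\|a\|^{p-2}a$ with $\phi(0)=0$. We claim that
\[
\|\phi(a)-\phi(b)\|\le2^{1-\gamma}\|a-b\|^\gamma .
\]
Fix $\|a\|$ and $\|b\|$. As functions of the cosine of the angle between $a$ and $b$, the square of the left side is affine and the square of the right side is concave. So it suffices to check the cosines $\pm1$. There the claim reads
\[
\big|\|a\|^\gamma-\|b\|^\gamma\big|\le2^{1-\gamma}\big|\|a\|-\|b\|\big|^\gamma,\qquad\|a\|^\gamma+\|b\|^\gamma\le2^{1-\gamma}\big(\|a\|+\|b\|\big)^\gamma .
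\]
These follow from the subadditivity and the concavity of $x\mapsto x^\gamma$.

The gradient of $\|\cdot\|^p$ is $p\phi$. Integrating along a segment and using the claim gives
\[
\|a+b\|^p\le\|a\|^p+p\,\phi(a)^Tb+2\|b\|^p .
\]
Take $a=X_1+\dots+X_{k-1}$ and $b=X_k$. The middle term is integrable by H\"older's inequality and has conditional mean zero. Induction on $k$ completes the proof.
\end{proof}

\end{document}
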